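\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\core}{\mathrm{core}}
\DeclareMathOperator{\Hom}{Hom}

\title{Model structures on the category of graphs: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Droz showed that finite graphs carry a model structure whose homotopy types are the cores, and that they carry a continuum of model structures with pairwise inequivalent homotopy categories. We give short, self-contained proofs of both theorems. The first rests on an explicit description of the fibrations. The second needs neither Erd\H{o}s's theorem on girth and chromatic number nor any other source of antichains in the homomorphism order.
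\end{abstract}

\tableofcontents

\section{Introduction}

Let $\G$ be the category of finite undirected graphs, with loops allowed. The study of its model structures was begun by Droz \cite{droz}. He singles out two main results, restated here as Theorems \ref{coreTheorem} and \ref{countTheorem}. The first builds the core model structure and the second counts all model structures. We prove both in full, starting from the definitions.

For Theorem \ref{coreTheorem}, we say at the outset what the fibrations are: $p:X\to Y$ is a fibration if a map $Z\to Y$ factors through $p$ as soon as $Z$ has any map at all to $X$. One argument then gives both halves of the Lifting axiom, and Quillen's other axioms take a few lines each.

For Theorem \ref{countTheorem}, we use a different family of model structures, whose weak equivalences only add edges. They are told apart by the graphs made of a clique, a path and a loop. The only combinatorics needed is Lemma \ref{lollipop}, which compares the size of the clique with the length of the path.

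\subsection{Previous work}

The proof of Theorem \ref{coreTheorem} in \cite{droz} defines the fibrations implicitly. It shows that two lifting systems are maximal, matches two descriptions of the acyclic fibrations, and obtains the Retraction axiom for weak equivalences from a theorem of Tierney. Droz and Zakharevich \cite{dz} extended the construction to all categories with finite limits and colimits, again by way of weak factorization systems. Our proof needs neither the maximality arguments nor Tierney's theorem, and the acyclic fibrations are read off from the definition. The two factorizations we use are those of Droz. The map $Z\to Z+Z$ and the cylinder $Z+Z$ also appear in his article.

The proof of Theorem \ref{countTheorem} in \cite{droz} attaches a model structure to each cut of the homomorphism order; see also \cite[Section 4]{dz}. To get enough cuts it builds an infinite antichain, applying recursively Erd\H{o}s's theorem that there are graphs of arbitrarily large girth and chromatic number \cite{erdos}. This is the deep ingredient that we remove. We keep the idea of playing two graph parameters against each other, as well as Droz's way of recovering a graph from the maps into it (Lemma \ref{rigid}).

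The passage from a reflective subcategory to a model structure is known. Lemma \ref{closureModel} is an easy special case of results of Salch \cite{salch} and of \cite[Section 3]{dz}, and its factorization goes back to Cassidy, H\'ebert and Kelly \cite{chk}. We prove it directly. A relative of our count is Caicedo's theorem that there is a continuum of universal Horn classes of graphs \cite{caicedo}; see \cite{np} for its connection with infinite antichains.

\subsection{Plan}

Sections \ref{graphs} and \ref{models} contain the definitions and three known lemmata, with their proofs. Theorem \ref{coreTheorem} is proved in Section \ref{coreSection} and Theorem \ref{countTheorem} in Section \ref{countSection}. These last two sections are independent.

\section{A category of graphs}
\label{graphs}

\subsection{Definitions}

\begin{definition}
A {\it graph} is a finite, possibly empty, set of vertices with a symmetric relation $\sim$. The related pairs, loops included, are its {\it edges}. A {\it homomorphism}, or simply a {\it map}, is a function on vertices that preserves $\sim$. The category $\G$ has one graph of each isomorphism type and all maps between them. We identify any graph with its representative in $\G$.
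\end{definition}

Finite limits and colimits exist in $\G$ and are computed on vertex sets. A limit carries the largest relation preserved by its projections, and a colimit the smallest relation that makes its structure maps homomorphisms. In particular, the coproduct $X+Y$ is the disjoint union. We write $K_n$ for the loopless complete graph on $n$ vertices, and $X\preceq Y$ if there is a map $X\to Y$.

\begin{definition}
In any category, $r:X\to Y$ is a {\it retraction}, and $Y$ a {\it retract} of $X$, if $rs=1_Y$ for some $s$. A graph is a {\it core} if it has no retract with fewer vertices. For each graph $X$ we choose a retract $X_\core$ with as few vertices as possible; it is a core. A map $f:X\to Y$ induces the composite $f_\core:X_\core\to X\to Y\to Y_\core$.
\end{definition}

\subsection{Basic properties}

\begin{lemma}[see \cite{hn}]
\label{cores}
A graph is a core if and only if all its endomorphisms are invertible. For $f:X\to Y$, the map $f_\core$ is invertible if and only if $Y\preceq X$.
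\end{lemma}

\begin{proof}
By finiteness, an endomorphism $e$ of a core has an idempotent power $e^k$ with $k\geq 1$. Its image is a retract, so $e^k=1$. Conversely, a smaller retract gives a non-invertible endomorphism.

If $Y\preceq X$, there is a map $g:Y_\core\to X_\core$. Both $gf_\core$ and $f_\core g$ are invertible, hence so is $f_\core$. If $f_\core$ is invertible, then $Y\preceq Y_\core\cong X_\core\preceq X$.
\end{proof}

In particular, the choice of cores does not matter, and $\preceq$ is a partial order on the cores in $\G$. The next lemma is needed only for Theorem \ref{countTheorem}.

\begin{lemma}[after Droz \cite{droz}]
\label{rigid}
Two equivalent full subcategories of $\G$ that contain $\emptyset$, $K_1$ and $K_2$ are equal.
\end{lemma}

\begin{proof}
By Lemma \ref{cores}, an equivalence $\Phi$ induces an isomorphism between their posets of cores. The only cores without edges are $\emptyset$ and $K_1$, and $K_2$ maps to every graph with an edge. So both posets begin with $\emptyset\prec K_1\prec K_2$, all other elements lying above $K_2$. Hence $\Phi$ fixes $K_1$ and $K_2$ and permutes the two maps $a,b:K_1\to K_2$.

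The vertices of a graph $X$ are the elements of $\Hom(K_1,X)$, and $x\sim y$ if and only if $\{x,y\}=\{ea,eb\}$ for some $e:K_2\to X$. As $\Phi$ is full and faithful, it follows that $\Phi X\cong X$ for every $X$ in its domain.
\end{proof}

\section{Model categories}
\label{models}

\begin{definition}
A {\it lift} in a commutative square
\begin{equation}
\label{square}
\vcenter{\xymatrix{
A \ar[r]^{u}\ar[d]_{i} & X \ar[d]^{p} \\
B \ar[r]_{v} \ar@{-->}[ur]^{h} & Y
}}
\end{equation}
is a map $h$ with $hi=u$ and $ph=v$. For a set of maps $J$, we write $J^\square$ for the set of maps $p$ such that every square \eqref{square} with $i\in J$ has a lift.
\end{definition}

\begin{definition}[Quillen; see \cite{ds}]
A {\it model structure} on $\G$ consists of three subcategories containing all objects, whose maps are called {\it weak equivalences}, {\it cofibrations} and {\it fibrations}. A fibration or cofibration is {\it acyclic} if it is a weak equivalence. Four axioms are required.
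\begin{itemize}
\item \textbf{Two-of-three.} If two of $f$, $g$, $gf$ are weak equivalences, all three are.
\item \textbf{Retraction.} Each subcategory is closed under retracts in the category of arrows.
\item \textbf{Lifting.} A square \eqref{square} has a lift if $i$ is a cofibration, $p$ is a fibration, and one of them is acyclic.
\item \textbf{Factorization.} Every map is a cofibration followed by an acyclic fibration, and also an acyclic cofibration followed by a fibration.
\end{itemize}
The {\it homotopy category} is the localization of $\G$ at the weak equivalences.
\end{definition}

\begin{lemma}[Folklore]
\label{folklore}
Every set $J^\square$ contains the isomorphisms and is closed under composition and retracts. If $J$ is the set of acyclic cofibrations of a model structure, then $J^\square$ is its set of fibrations.
\end{lemma}

\begin{proof}
If $p$ is invertible, take $h=p^{-1}v$. For a composite, lift through one factor after the other. If $p$ is a retract of $q$, compose the square with $p\to q$, lift, and return along $q\to p$.

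For the second claim, the fibrations lie in $J^\square$ by the Lifting axiom. Given $p\in J^\square$, write $p=qi$ with $i\in J$ and $q$ a fibration. A lift in \eqref{square} with $u=1$ and $v=q$ makes $p$ a retract of $q$.
\end{proof}

\section{The core model structure}
\label{coreSection}

\begin{theorem}[Droz \cite{droz}]
\label{coreTheorem}
Exactly one model structure on $\G$ has as weak equivalences the maps $f$ with $f_\core$ invertible, and as cofibrations the coproduct injections $A\to A+Z$. A map is an acyclic fibration of this structure if and only if it is a retraction.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{folklore}. By Lemma \ref{cores}, a map $X\to Y$ is a weak equivalence if and only if $Y\preceq X$. Call $p:X\to Y$ a fibration if
\begin{equation}
\label{F}
\text{every map $Z\to Y$ with $Z\preceq X$ factors through $p$.}\tag{F}
\end{equation}
An acyclic fibration is a retraction, by \eqref{F} applied to $1_Y$. Conversely, if $p$ is a retraction, then $Y\preceq X$ and every map to $Y$ factors through $p$.

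\medskip\noindent
{\bf Lifting.} Take a square \eqref{square} in which $i$ is the injection $A\to A+Z$ and $p$ is a fibration. If $i$ is acyclic, then $Z\preceq A\preceq X$. If $p$ is acyclic, then $Z\preceq Y\preceq X$. Either way, \eqref{F} lifts $v$ on $Z$, and $u$ lifts it on $A$.

\medskip\noindent
{\bf Factorization.} Write $f:X\to Y$ in the two ways
\[
X\longrightarrow X+Y\xrightarrow{\ [f,1]\ }Y,
\qquad
X\longrightarrow X+(X\times Y)\xrightarrow{\ [f,\mathrm{pr}_2]\ }Y.
\]
The first is a cofibration followed by a retraction. In the second, the middle graph $M$ satisfies $M\preceq X$, so the cofibration is acyclic. If $Z\preceq M$, then $Z\preceq X$, so every map $Z\to Y$ factors through $\mathrm{pr}_2$. Thus $[f,\mathrm{pr}_2]$ satisfies \eqref{F}.

\medskip\noindent
{\bf Closure properties.} The weak equivalences are the maps whose two ends are related by the equivalence relation $X\preceq Y\preceq X$, and a graph is so related to each of its retracts. Hence they form a subcategory satisfying the Two-of-three and Retraction axioms. For the other two classes we apply Lemma \ref{folklore} to the equalities
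\[
\{\text{fibrations}\}=\{Z\to Z+Z\mid Z\in\G\}^\square,
\qquad
\{\text{cofibrations}\}=\{K_1+K_1\to K_1,\ K_1\to K_2\}^\square .
\]
The first restates \eqref{F}: a square from the injection $Z\to Z+Z$ to $p$ is an arbitrary pair of maps $Z\to X$ and $Z\to Y$, and a lift is a factorization of the latter through $p$. The right side of the second consists of the injective maps $f$ such that each neighbour of $f(x)$ is the image of a neighbour of $x$. These are the isomorphisms onto a union of connected components, that is, the coproduct injections.
\end{proof}

Both factorizations are functorial, and the homotopy category can be found just as directly.

\begin{corollary}[Droz \cite{droz}]
The homotopy category of this structure is equivalent to the poset of cores, with $X$ corresponding to $X_\core$.
\end{corollary}

\begin{proof}
A functor that inverts the weak equivalences inverts the fold map $X+X\to X$. It therefore identifies the two injections $X\to X+X$, and hence any two maps $X\to Y$. So it factors uniquely through the quasi-order $(\G,\preceq)$. The weak equivalences are invertible in this quasi-order, which is thus the localization. In it, $X$ is isomorphic to $X_\core$.
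\end{proof}

\section{The number of model structures}
\label{countSection}

We write $X\subseteq X'$ if $X$ and $X'$ have the same vertices and every edge of $X$ is an edge of $X'$.

\begin{definition}
Let $\cS$ be a set of graphs. The {\it closure} $\overline X$ of a graph $X$ has the same vertices as $X$, with $x$ and $y$ adjacent if $h(x)\sim h(y)$ for every map $h$ from $X$ to a member of $\cS$. We call $X$ {\it closed} if $\overline X=X$, and write $\G_\cS$ for the full subcategory of closed graphs.
\end{definition}

Three properties follow at once.
\begin{itemize}
\item[(C1)] $X\subseteq\overline X$. Equality holds if $X$ is an induced subgraph of a member of $\cS$, since $h$ can be the inclusion.
\item[(C2)] A map $f:X\to Y$ is also a map $\overline X\to\overline Y$, since any map from $Y$ to a member of $\cS$ can be composed with $f$. So closure is a functor.
\item[(C3)] If $X\subseteq X'\subseteq\overline X$, then $\overline{X'}=\overline X$, since $X$ and $X'$ have the same maps to members of $\cS$. In particular, $\overline X$ is closed.
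\end{itemize}

\begin{definition}
For $n\geq 3$, the graph $L_n$ has vertices $0,\dots,2n-1$. It consists of a loop at $0$, the path $0,1,\dots,n$, and a loopless clique on the $n$ vertices $Q_n=\{n,\dots,2n-1\}$.
\end{definition}

\begin{theorem}[Droz \cite{droz}]
\label{countTheorem}
The category $\G$ has exactly $2^{\aleph_0}$ model structures. Among them are $2^{\aleph_0}$ whose homotopy categories are pairwise inequivalent.
\end{theorem}

\begin{proof}
As $\G$ has countably many maps, it has at most $2^{\aleph_0}$ model structures. Let $\cS$ range over the nonempty subsets of $\{L_3,L_4,\dots\}$. By Lemma \ref{closureModel} below, each $\G_\cS$ is equivalent to the homotopy category of a model structure.

If $L_n\in\cS$, then $L_n$ is closed by (C1). If $L_n\notin\cS$, then $0$ and $n$ are adjacent in $\overline{L_n}$ by Lemma \ref{lollipop} below, so $L_n$ is not closed. The categories $\G_\cS$ are therefore distinct. They contain $\emptyset$, $K_1$ and $K_2$ by (C1), so they are pairwise inequivalent by Lemma \ref{rigid}.
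\end{proof}

\begin{lemma}
\label{lollipop}
If $m\neq n$, every map $h:L_n\to L_m$ satisfies $h(0)\sim h(n)$.
\end{lemma}

\begin{proof}
The only loop of $L_m$ is at $0$, so $h(0)=0$. Suppose that $h(n)\not\sim 0$. Then $h(n)\neq 0$, and no neighbour of $n$ is sent to $0$ either. So $h(Q_n)$ avoids the loop, and consists of $n$ distinct, pairwise adjacent vertices. As $n\geq 3$ and every triangle of $L_m$ lies in $Q_m$, we get $h(Q_n)\subseteq Q_m$ and $n\leq m$. But $h(0),\dots,h(n)$ is then a walk of length $n$ from $0$ to $Q_m$, so $m\leq n$. This contradicts $m\neq n$.
\end{proof}

\begin{lemma}[compare \cite{chk,dz,salch}]
\label{closureModel}
For every set of graphs $\cS$, there is a model structure on $\G$ whose homotopy category is equivalent to $\G_\cS$.
\end{lemma}

\begin{proof}
Let the set $W$ of weak equivalences consist of the maps inverted by the closure functor. Let every map be a cofibration, and let $W^\square$ be the set of fibrations. Functoriality and Lemma \ref{folklore} show that these are subcategories and give the Two-of-three and Retraction axioms. An acyclic fibration $p$ is invertible, by \eqref{square} with $i=p$ and identities for $u$ and $v$. So the Lifting axiom holds, and $f=1\circ f$ is one of the required factorizations of a map $f:X\to Y$.

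For the other, let $X'$ have the vertices of $X$ and those edges of $\overline X$ that $f$ sends to edges of $Y$. Then $X\subseteq X'\subseteq\overline X$, so $X\to X'$ lies in $W$ by (C3). To see that $f:X'\to Y$ is a fibration, take a square \eqref{square} with this map on the right and $i\in W$. By (C2), the function $h=ui^{-1}$ is a map $\overline B\to\overline{X'}=\overline X$, and $fh=v$. So $h$ sends each edge of $B$ to an edge of $\overline X$ whose image under $f$ is an edge of $Y$. Hence $h$ is a map $B\to X'$, and it is a lift.

Finally, closure induces a functor $W^{-1}\G\to\G_\cS$, and inclusion induces a functor in the other direction. They are inverse equivalences, because the natural map $X\to\overline X$ lies in $W$ and is the identity when $X$ is closed.
\end{proof}

\begin{remark}
All the graphs $L_n$ have the same core, a single loop, so no cut of the homomorphism order separates them. Closure does separate them, because it records where a map can send a pair of vertices and not only whether a map exists. This is why no antichain in that order is needed.
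\end{remark}

\end{document}
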